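\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\FUSF}{\mathsf{FUSF}}
\newcommand{\WUSF}{\mathsf{WUSF}}

\begin{document}

\title{The ends and mutual singularity\\ of free and wired spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on any infinite network, the free and wired uniform spanning
forests are either equal in law or mutually singular, unless both contain a
tree with uncountably many ends. This answers a question of Cao, Li, and Yu,
who found a network on which the two laws are distinct but equivalent, and
asked whether this forces a tree with infinitely many ends. The proof uses a
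rule for reading the orientation of the wired forest off its edges: a tree
with countably many ends has exactly one end of infinite capacity, and is
oriented towards that end. We also answer a second question of theirs, by
constructing a network on which the wired law is absolutely continuous with
respect to the free law but not conversely.
\end{abstract}

\section{Free and wired spanning forests}\label{intro}

Random spanning trees and electricity have been studied together ever since
Kirchhoff wrote currents and resistances as ratios of tree counts
\cite{Kirchhoff}. By a \textit{network\/} we mean a connected, locally finite
graph $G=(V,E)$ in which each edge $e$ has a conductance $c(e)>0$. The weight
of a set of edges is the product of their conductances. When $G$ is finite,
its uniform spanning tree (UST) is a spanning tree chosen with probability
proportional to its weight.

When $G$ is infinite there are two ways to take a limit. Exhaust $V$ by finite
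connected sets $V_1\subset V_2\subset\cdots$, and let $E_n$ be the set of
edges with both endpoints in $V_n$. The USTs of the networks $(V_n,E_n)$
converge in law to the \textit{free\/} uniform spanning forest, whose law we
call $\FUSF$. If instead we glue the vertices outside $V_n$ into one vertex
$\partial_n$, then the USTs of the resulting networks $G_n^*$ converge to the
\textit{wired\/} uniform spanning forest, with law $\WUSF$. Pemantle
\cite{Pemantle} showed that the two limits agree on $\Z^d$. Benjamini, Lyons,
Peres, and Schramm \cite[Thm.~7.3]{BLPS} showed that they agree exactly when
every harmonic function $f$ with finite \textit{energy\/}
\[
 \En(f)=\sum_{e\in E}c(e)\,\nabla f(e)^2
\]
is constant. (Here $\nabla f(e)$ is the increment of $f$ across $e$, in some
fixed direction.) In particular the laws agree on recurrent networks, so we
assume from now on that $G$ is transient.

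When the laws differ, can one tell from a single sample which was used?
Benjamini, Lyons, Peres, and Schramm proved that the laws are then mutually
singular if the automorphism group has an infinite orbit
\cite[Cor.~8.2]{BLPS}, and asked whether this holds on every network
\cite[Question~15.11]{BLPS}. Examples of Heicklen and Lyons \cite{HL} hinted
that it might not, but the question stayed open for twenty-five years. Very
recently Cao, Li, and Yu \cite{CLY} constructed a network on which the two laws
are distinct and mutually absolutely continuous, and another on which
$\FUSF\ll\WUSF$ but not conversely. As they report, Shmalo independently found
an example of the second kind with maximum degree three.

The trees in these examples are unusual. A \textit{ray\/} is an infinite
self-avoiding path, and an \textit{end\/} of a forest is a class of its rays,
where two rays are equivalent if they share a tail. On most familiar graphs
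each tree of the wired forest has just one end \cite{BLPS,LMS}, but in the
first example of Cao, Li, and Yu each tree has infinitely many. They showed
that some of this is unavoidable: if the laws are distinct and not mutually
singular, then the forest has infinitely many ends in excess of one per tree,
and for each finite $m$ there is with positive probability a tree with at
least $m$ ends \cite[Cor.~3.6]{CLY}. They asked whether there must be a tree
with infinitely many ends, assuming that the laws are distinct and equivalent
and that the harmonic functions of finite energy form a one-dimensional space
modulo constants \cite[\S5, Question~2]{CLY}. We show that there must be a tree
with uncountably many, and under weaker assumptions.

\begin{quote}
\textbf{(A)} \textit{On any network, if\/ $\FUSF$ and\/ $\WUSF$ are neither
equal nor mutually singular, then under each of these laws there is almost
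surely a tree with uncountably many ends.}
\end{quote}

So the question of Benjamini, Lyons, Peres, and Schramm has a positive answer
on every network whose wired forest has countably many ends. The proof gives an
explicit test for telling the two forests apart, and to describe it we need
the orientation of the wired forest.

Wilson's method \cite{Wilson}, rooted at infinity, builds the wired forest $W$
as follows. From each vertex in turn, run a random walk, stop it if it hits the
forest built so far, and add its loop erasure to the forest. This gives every
vertex one outgoing edge, and the resulting oriented forest is the limit in law
of the UST of $G_n^*$ oriented towards $\partial_n$ \cite[Thm.~5.1]{BLPS}. The
\textit{future\/} of a vertex $v$ is the ray that follows outgoing edges from
$v$, and the \textit{past\/} of $v$ is the subtree of vertices whose future
contains $v$. All futures in a tree belong to the same end, which we call its
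\textit{forward\/} end. The other ends are \textit{backward}; a ray in such an
end eventually runs against the orientation.

The \textit{capacity\/} of a finite set of vertices $A$ is its effective
conductance to infinity,
\[
 \capa(A)=\inf\{\En(f): \text{$f$ has finite support and $f=1$ on $A$}\}\,,
\]
and the capacity of an infinite set is the supremum over its finite subsets.
Capacity is monotone and subadditive, so either all rays in an end have finite
capacity or none do, and we say accordingly that the end has finite or infinite
capacity. We call an end \textit{scattered\/} if some edge can be removed from
its tree so that the piece containing this end has only countably many ends. A
tree has at most countably many scattered ends, and if it has countably many
ends then they are all scattered.

\begin{quote}
\textbf{(B)} \textit{On any transient network, almost surely, a scattered end
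of the wired forest has infinite capacity if and only if it is the forward end
of its tree.}
\end{quote}

Cao, Li, and Yu also asked whether one-sided absolute continuity can go in the
direction opposite to their second example \cite[\S5, Question~1]{CLY}. It can.

\begin{quote}
\textbf{(C)} \textit{There is a network, whose harmonic functions of finite
energy form a one-dimensional space modulo constants, on which\/
$\WUSF\ll\FUSF$ but\/ $\FUSF\not\ll\WUSF$.}
\end{quote}

We do not address their further questions about plane networks and volume
growth. Table~\ref{cases} lists an example for each of the relations that we
have mentioned.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|c|}
\hline
relation between the laws & example & uncountably many ends forced?\\
\hline\hline
equal & $\Z^d$ \cite{Pemantle} & no\\
mutually singular & the $3$-regular tree \cite{BLPS} & no\\
$\FUSF\ll\WUSF$, not conversely & \cite[Thm.~1.1(i)]{CLY} & yes\\
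distinct and equivalent & \cite[Thm.~1.1(ii)]{CLY} & yes\\
$\WUSF\ll\FUSF$, not conversely & Section~\ref{example} & yes\\
\hline
\end{tabular}
\caption{Relations between the free and wired forests. The entries ``yes''
come from~(A).}
\label{cases}
\end{table}

In Section~\ref{twoforests} we derive two inequalities from Kirchhoff's
formulas, one of which is a form of Morris's conductance martingale
\cite{Morris}. In Section~\ref{backward} we treat backward ends, adapting an
argument of Hutchcroft \cite{Hutchcroft}. The main new step is in
Section~\ref{forward}, where we show that a future of finite capacity cannot be
picked out from the unoriented forest. This completes the proof of (B), and we
deduce (A) in Section~\ref{singular}. The network for (C) is in
Section~\ref{example}, and Section~\ref{open} has some open problems.

The events about ends that appear below are analytic or co-analytic, so they
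are measurable for the completion of any Borel probability measure. We always
work with completed measures.

\section{Two-component spanning forests and energy}\label{twoforests}

We use Kirchhoff's formulas in the following forms (see \cite[Chapt.~4]{LP}).
In a finite network, let $F_1$ be the total weight of the spanning trees, and
let $F_2$ be the total weight of the two-component spanning forests that
separate two given vertices $x$ and $y$. Then
\begin{equation}\label{kirchhoff}
 F_2/F_1=\text{effective resistance between $x$ and $y$}\,.
\end{equation}
The probability that an edge $e$ is in the UST is $c(e)$ times the effective
resistance between its endpoints. When a unit current is run from $x$ to $y$,
the current in an edge leaving $x$ is the probability that the UST path from
$x$ to $y$ starts with that edge. Conditioning the UST to contain some edges
and avoid others amounts to contracting the former and deleting the latter.

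The first inequality says that, on average, it costs nothing to make a function
constant along the edges of a random tree, provided that we stop paying for the
edges we have looked at. Let $B$ be a nonempty set containing all but finitely
many vertices, and let $T$ be the UST of the finite network $G/B$ in which $B$
is glued to a point. Let $A$ be a finite set of edges, and let $\psi$ be a
function of finite energy. Then there is a function $f$, depending on
$T\cap A$, for which
\begin{equation}\label{morris}
 f=\psi\text{ on }B,\qquad \nabla f=0\text{ on }T\cap A,\qquad
 \E\sum_{e\notin A}c(e)\,\nabla f(e)^2\le\En(\psi)\,.
\end{equation}
For two boundary values this is the conductance martingale of Morris
\cite{Morris} (see also \cite{LMS}), and the same computation works in general.

Suppose first that $A=\{e\}$. Let $h$ agree with $\psi$ on $B$ and be harmonic
elsewhere, so that $\En(h)\le\En(\psi)$, and put $d=\nabla h(e)$. Let $g$ be
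the voltage, vanishing on $B$, of a unit current between the endpoints of $e$
in $G/B$, with its sign chosen so that $r=\nabla g(e)\ge0$. Then $\En(g)=r$ and
$\En(h+tg)=\En(h)+t^2r$, and $e$ is in $T$ with probability $p=c(e)r$. If
$e\in T$ we take $f=h-(d/r)g$, which has $\nabla f(e)=0$ and energy
$\En(h)+d^2/r$. If $e\notin T$ we take $f=h+tg$ with $t=c(e)d/(1-p)$, whose
energy on the edges other than $e$ is
\[
 \En(h)+t^2r-c(e)(d+tr)^2=\En(h)-\frac{c(e)d^2}{1-p}\,.
\]
When $0<p<1$ these two values average to $\En(h)$. When $p=0$ only the second
occurs, and it is at most $\En(h)$. When $p=1$ the edge $e$ is a bridge of
$G/B$, so $d=0$. This proves \eqref{morris} for one edge. For general $A$ we
reveal the edges one at a time, and apply the same step to the current function
in the network where the revealed edges have been contracted or deleted. The
step used only that $G/B$ is connected, which remains true.

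The second inequality controls where the future of a vertex $o$ leaves the part
of the wired forest that we have seen. Take $n$ with $o\in V_n$, and write
\[
 \En_n(f)=\sum_{e\notin E_n}c(e)\,\nabla f(e)^2\,.
\]
Let $\omega=W\cap E_n$, with orientations forgotten, and let $K$ be the
component of $o$ in $(V_n,\omega)$. Each of the $|K|-1$ edges of $K$ is the
outgoing edge of one of its vertices. So there is exactly one vertex $X\in K$
whose outgoing edge is not in $\omega$, and the future of $o$ begins with the
path in $K$ from $o$ to $X$. We claim that there are numbers $R(\omega)\ge0$
such that
\begin{equation}\label{exit}
 \E\,R(\omega)\le\frac1{\capa(o)}
 \qquad\text{and}\qquad
 \E\big[f(X)\bigm|\omega\big]^2\le R(\omega)\,\En_n(f)
\end{equation}
for every finitely supported $f$ that is constant on each component of
$(V_n,\omega)$ other than $K$.

To prove \eqref{exit}, consider first the UST of $G_N^*$, where $N>n$ and $V_N$
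contains the support of $f$. Given $\omega$, contract the edges of $\omega$,
delete the other edges of $E_n$, and run a unit current from $K$ to
$\partial_N$. Let $v$ be its voltage, with $v(\partial_N)=0$, so that
$R_N(\omega)=\En_n(v)$ is the effective resistance. For a vertex $x\in V_N$
let $i(x)$ be the net current leaving $x$ along edges not in $E_n$. For
$x\in K$ we have $i(x)=\Pr[X=x\mid\omega]$. The sum of $i$ over any other
component of $(V_n,\omega)$ is zero, as is $i(x)$ for $x\in V_N\setminus V_n$.
Summing by parts,
\[
 \E\big[f(X)\bigm|\omega\big]=\sum_{x\in V_N}f(x)\,i(x)
 =\sum_{e\notin E_n}c(e)\,\nabla f(e)\,\nabla v(e)\,,
\]
and by the Cauchy--Schwarz inequality the square of this is at most
$R_N(\omega)\,\En_n(f)$.

Now let $F_1(\omega)$ and $F_2(\omega)$ be the total weights of those spanning
trees of $G_N^*$, and those two-component forests separating $o$ from
$\partial_N$, that meet $E_n$ exactly in $\omega$. By \eqref{kirchhoff} we have
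$R_N(\omega)=F_2(\omega)/F_1(\omega)$ whenever $F_1(\omega)>0$, so
\[
 \E\,R_N(\omega)=\sum_{\omega:\,F_1(\omega)>0}\frac{F_1(\omega)}{F_1}\,
 \frac{F_2(\omega)}{F_1(\omega)}\le\frac{F_2}{F_1}\le\frac1{\capa(o)}\,.
\]
The pair $(\omega,X)$ takes finitely many values, and its law converges as
$N\to\infty$. Hence \eqref{exit} holds with $R(\omega)=\liminf_N R_N(\omega)$.

\section{Interlacements and backward ends}\label{backward}

Backward ends are best studied by letting the forest evolve in time. The random
interlacement process \cite{Sznitman,Teixeira} is a Poisson process of doubly
infinite random walk trajectories in $G$, each carrying a real label. The
trajectories with labels in an interval of length $t$ all miss a given finite
set $A$ with probability $e^{-t\capa(A)}$. In particular, they almost surely
hit any given set of infinite capacity.

For each real $s$ and each vertex $v$, take the trajectory with the smallest
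label $\ge s$ that visits $v$, and let the outgoing edge of $v$ be the reverse
of the edge by which this trajectory first enters $v$. Hutchcroft proved that
these edges form an oriented forest $W_s$ with the law of the oriented wired
forest \cite[Thm.~1.1]{Hutchcroft}. He used this to show that pasts are finite
when their rays have infinite capacity, and a variant of his argument gives
what we need.

Fix $t>0$, and let $I$ be the set of vertices visited by trajectories with
labels in $[-t,0)$. Then $I$ is independent of $W_0$. If $u\in I$, then the
outgoing edge of $u$ in $W_{-t}$ leads to another vertex of $I$. If $u\notin I$,
then $u$ has the same outgoing edge in $W_{-t}$ as in $W_0$. So whenever
$v\notin I$, the past of $v$ in $W_{-t}$ avoids $I$ and is a subtree of the
past of $v$ in $W_0$.

Let $\mathcal A$ be the event that the past of $v$ has countably many ends, and
let $\mathcal A'\subset\mathcal A$ be the event that, in addition, each of
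these ends has finite capacity. Condition on $W_0$, and suppose that it lies in
$\mathcal A$. Only countably many rays start at $v$ and stay in its past, so
almost surely $I$ meets each such ray that has infinite capacity. If also
$v\notin I$, which has probability $e^{-t\capa(v)}$, then none of the rays that
$I$ meets can lie in the past of $v$ in $W_{-t}$, and so $W_{-t}$ lies in
$\mathcal A'$. Thus
\[
 \Pr[\mathcal A']\ge e^{-t\capa(v)}\Pr[\mathcal A]\,,
\]
and letting $t\to0$ shows that $\mathcal A\setminus\mathcal A'$ has probability
zero.

This holds simultaneously for all $v$. If a backward end is scattered, then for
a vertex $v$ far enough along one of its rays, the past of $v$ contains this
end and has only countably many ends. Therefore
\begin{equation}\label{backwardends}
 \text{almost surely, every scattered backward end has finite capacity.}
\end{equation}

\section{Loop-erased random walk and the forward end}\label{forward}

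Let $\gamma=(\gamma_0,\gamma_1,\dots)$ be the future of a vertex $o$; it is a
loop-erased random walk. An observer who sees $W$ without its orientation knows
only that $\gamma$ is one of the rays of $W$ starting at $o$. Let $\pi$ be the
conditional law of $\gamma$ given the unoriented forest, so that
$\pi(\{\gamma\})$ is the probability which the observer assigns to the right
answer. We will show that
\begin{equation}\label{noatom}
 \text{almost surely, if $\gamma$ has finite capacity then $\pi(\{\gamma\})=0$.}
\end{equation}

Write $\gamma^k=\{\gamma_k,\gamma_{k+1},\dots\}$. We first note that
\begin{equation}\label{tail}
 \capa(\gamma)<\infty\quad\Longrightarrow\quad\capa(\gamma^k)\to0
 \text{ as }k\to\infty\,.
\end{equation}
To see this, let $D_0$ be the Hilbert space completion of the finitely
supported functions in the norm $\sqrt{\En}$. Since $G$ is transient we have
$f(x)^2\le\En(f)/\capa(x)$, so the elements of $D_0$ are functions and
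evaluation at a vertex is continuous. In particular, any function in $D_0$ can
be approximated by finitely supported functions that agree with it on a given
finite set. If $\capa(\gamma)<\infty$, then there are finitely supported
functions of bounded energy that equal $1$ on longer and longer initial
segments of $\gamma$. A weak limit of these is a function $\psi\in D_0$ that
equals $1$ on $\gamma$. Choose a finitely supported $\varphi$ with
$\En(\psi-\varphi)\le\varepsilon$. For large $k$ we have $\psi-\varphi=1$ on
$\gamma^k$, and therefore $\capa(\gamma^k)\le\varepsilon$.

Now fix $k$ and $n$, and let $\omega$, $K$, and $X$ be as in
Section~\ref{twoforests}. Call a function $f$ \textit{admissible\/} if it has
finite support, equals $1$ on $\gamma^k\cap V_n$, and satisfies $\nabla f=0$ on
each edge of $\omega$ that is not an edge of $\gamma$. Let $J$ be the infimum
of $\En_n(f)$ over admissible $f$. We compare $J$ first with the capacity of
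$\gamma^k$, and then with the observer's confidence.

Start Wilson's method at $o$. Given $\gamma$, the remaining edges of $W$ come
from walks that stop on hitting $\gamma$ or an earlier branch. Stopping these
walks also when they leave $V_N$ gives the UST of $G/B_N$, where $B_N$ consists
of the vertices of $\gamma$ and the vertices outside $V_N$. By transience, this
tree converges in law to $W\setminus\gamma$ as $N\to\infty$. Apply
\eqref{morris} with $B=B_N$ and $A=E_n$, taking for $\psi$ any finitely
supported function that equals $1$ on $\gamma^k\cap V_n$. The resulting $f$ has
finite support, equals $1$ on $\gamma^k\cap V_n$, and is constant along the
tree edges in $E_n$. Given $\gamma$, the quantity $J$ depends only on the
finitely many edges of $E_n$, so we may let $N\to\infty$ and then optimize over
$\psi$ to obtain
\begin{equation}\label{Jbound}
 \E[J\mid\gamma]\le\capa(\gamma^k\cap V_n)\le\capa(\gamma^k)\,.
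\end{equation}

For a finite path $p$ starting at $o$, let $\pi_n(p)$ be the conditional
probability, given $\omega$, that $\gamma$ begins with $p$. We now take $p$ to
be the first $k$ steps of $\gamma$, and suppose that these stay in $V_n$. Then
$p$ lies in $K$. Let $K_p$ be the set of vertices of $K$ whose path from $o$
begins with $p$, so that $\pi_n(p)$ is the conditional probability that
$X\in K_p$. An edge of $\gamma$ that is in $E_n$ but not in $p$ has both
endpoints in $\gamma^k\cap V_n$. So an admissible $f$ is constant along every
edge of $\omega$ except possibly those of $p$. It is therefore constant on each
component other than $K$, and it equals $f(\gamma_k)=1$ on $K_p$. Applying
\eqref{exit} to $|f|$, which has no more energy than $f$, we find that
\begin{equation}\label{posterior}
 \pi_n(p)\le\sqrt{R(\omega)\,J}\,.
\end{equation}

Combining \eqref{exit}, \eqref{Jbound}, and \eqref{posterior} with the
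Cauchy--Schwarz inequality gives, for any $\varepsilon>0$,
\[
 \E\Big[\pi_n(p)\,;\ \gamma_0,\dots,\gamma_k\in V_n\text{ and }
 \capa(\gamma^k)\le\varepsilon\Big]\le\sqrt{\frac{\varepsilon}{\capa(o)}}\,.
\]
Let $n\to\infty$. There are only countably many finite paths, so by martingale
convergence $\pi_n(p)$ converges almost surely to the $\pi$-measure of the set
of rays that begin with $p$. This limit is at least $\pi(\{\gamma\})$, so
\[
 \E\Big[\pi(\{\gamma\})\,;\ \capa(\gamma^k)\le\varepsilon\Big]
 \le\sqrt{\frac{\varepsilon}{\capa(o)}}\,.
\]
The events $\{\capa(\gamma^k)\le\varepsilon\}$ increase with $k$, and by
\eqref{tail} their union contains the event $\{\capa(\gamma)<\infty\}$. Letting
$k\to\infty$ and then $\varepsilon\to0$ proves \eqref{noatom}.

The rays from $o$ that belong to scattered ends form a countable set, which is
determined by the unoriented forest. Those among them that have $\pi$-measure
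zero therefore have total $\pi$-measure zero. So almost surely, if the forward
end of the tree of $o$ is scattered, then $\pi(\{\gamma\})>0$, and by
\eqref{noatom} this end has infinite capacity. This holds for every $o$, and
together with \eqref{backwardends} it proves (B).

\section{Mutual singularity}\label{singular}

To prove (A) we need to know that when the two laws differ, the free forest can
be obtained from the wired forest by adding edges, with at least one edge added
almost surely. This is contained in the work of Lyons
\cite[\S\S7 and~10]{Lyons}, and we recall the short argument.

For a closed subspace $H$ of $\ell^2(E)$, let $\mathbf P^H$ be the
determinantal measure on subsets of $E$ whose kernel is the orthogonal
projection onto $H$. Let $H_{\rm f}$ be the space of vectors
$\sqrt c\,\nabla f$ where $f$ has finite energy, and let
$H_{\rm w}\subset H_{\rm f}$ be the subspace where $f\in D_0$. Then
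$\FUSF=\mathbf P^{H_{\rm f}}$ and $\WUSF=\mathbf P^{H_{\rm w}}$
\cite[Thm.~7.8]{BLPS}. If $H$ has finite dimension $d$, then a sample of
$\mathbf P^H$ has exactly $d$ edges. If subspaces increase and their union is
dense in $H$, then their measures converge weakly to $\mathbf P^H$. If
$H\subset H'$, then samples of $\mathbf P^H$ and $\mathbf P^{H'}$ can be
coupled so that the first is contained in the second \cite[Thm.~7.1]{Lyons}.

Suppose that $\FUSF\ne\WUSF$, and choose a unit vector $\theta\in H_{\rm f}$
orthogonal to $H_{\rm w}$. Let $H_n\subset H_{\rm w}$ come from the functions
supported in $V_n$. In a monotone coupling of $\mathbf P^{H_n}$ and
$\mathbf P^{H_n\oplus\R\theta}$ the two sets differ by exactly one edge. A
subsequential limit is a coupling $W\subset W'$ of $\WUSF$ and
$\mathbf P^{H_{\rm w}\oplus\R\theta}$ in which the sets differ by at most one
edge. Since
\[
 \E\,|W'\setminus W|=\sum_{e\in E}\theta(e)^2=1\,,
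\]
they almost surely differ by exactly one. Enlarging $W'$ to a sample $F$ of
$\FUSF$, we have
\begin{equation}\label{coupling}
 W\subsetneq F\quad\text{almost surely.}
\end{equation}

Suppose in addition that $W$ almost surely has countably many ends. By (B),
each tree of $W$ then has exactly one end of infinite capacity. Since $F$ has
no cycles, an edge of $F\setminus W$ joins two different trees of $W$, and
their forward ends are two different ends of a single tree of $F$. Thus the
event
\[
 \{\text{some tree has at least two ends of infinite capacity}\}
\]
has probability $0$ under $\WUSF$ and probability $1$ under $\FUSF$, and the
two laws are mutually singular.

So if the laws are neither equal nor mutually singular, then $W$ has
uncountably many ends with positive probability. For each $n$ this event
depends only on the edges outside $E_n$, and $\WUSF$ has trivial tail
\cite[Thm.~8.3]{BLPS}, so its probability is $1$. There are countably many
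trees, so one of them has uncountably many ends. Rays that do not share a tail
in $W$ do not share one in $F$, so by \eqref{coupling} the same is true of the
free forest. This proves (A).

\section{A network with two wires}\label{example}

In this section we construct the network for (C). It has three parts. One is a
``rail'' of rapidly growing layers, which we take from Cao, Li, and Yu
\cite{CLY}, along with their method of counting first arrows. The other two are
rays of very high conductance, which we call wires. The free forest can join
the two wires into one tree, while the wired forest cannot. The rail serves to
make every wired forest a plausible free forest.

For $n\ge0$ put
\[
 C_n=2^{n^2},\qquad K_n=C_n^2,\qquad m_n=4^nC_n,\qquad q_n=C_n/m_n=4^{-n}\,.
\]
The vertices at height $n$ are a layer $L_n$ of size $m_n$ and two more
vertices $a_n$ and $b_n$. We let $V_n$ consist of the vertices of height at most
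$n$. The edges are as follows, where $x$ ranges over $L_n$ and $y$ over
$L_{n+1}$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
edge & $a_0b_0$ & $a_na_{n+1}$ and $b_nb_{n+1}$ & $xy$ & $xa_n$ & $xb_n$\\
\hline
conductance & $1$ & $K_n$ & $C_n/(m_nm_{n+1})$ & $2^{-n}/m_n$ & $1/m_n$\\
\hline
\end{tabular}
\end{center}
Thus the total conductance from $L_n$ to $L_{n+1}$ is $C_n$, from $L_n$ to $a_n$
is $2^{-n}$, and from $L_n$ to $b_n$ is $1$. The network is transient because
$\sum 1/K_n<\infty$.

We start with the harmonic functions. The vertices of a layer have the same
neighbors and the same conductances to them, so a harmonic function $h$ takes a
single value $\ell_n$ on $L_n$. If $h$ has finite energy, then $h(a_n)$,
$h(b_n)$, and $\ell_n$ all converge, since $\sum1/K_n$ and $\sum1/C_n$ are
finite. Also $\sum(\ell_n-h(b_n))^2<\infty$, so the last two limits agree. By
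the maximum principle $h$ is determined by its limits along the two wires, so
modulo constants there is at most one dimension of such functions. Next, the
indicator $\chi$ of the wire $\{a_0,a_1,\dots\}$ has
\[
 \En(\chi)=1+\sum_{n\ge0}2^{-n}=3\,.
\]
Any $f\in D_0$ tends to $0$ along both wires, since $f(a_n)^2$ and $f(b_n)^2$
are at most $\En(f)\sum_{j\ge n}1/K_j$. So $\chi\notin D_0+\R$. Every function
of finite energy is the sum of a function in $D_0$ and a harmonic function of
finite energy \cite[Chapt.~9]{LP}. Hence the dimension is exactly one, and the
space of functions of finite energy is $D_0+\R+\R\chi$.

To sample the wired forest, place at each vertex a stack of independent arrows,
each distributed as a step of the random walk, and run Wilson's method by
following the top arrows and discarding them when they form a cycle
\cite{Wilson}. If the first arrows of the stacks trace out a ray, then no arrow
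on this ray is ever discarded, since the first to go would have to lie on a
cycle of top arrows. Such a ray therefore belongs to the oriented forest. For
$n\ge1$, the first arrow at $a_n$ fails to point to $a_{n+1}$ with probability
at most $(K_{n-1}+1)/K_n$, and likewise for $b_n$. These probabilities are
summable, so almost surely both wires are futures from some height on. A tree
has only one forward end, so the event
\[
 \mathcal B=\{\text{the forest contains $a_0b_0$ and every edge of both wires}\}
\]
has $\WUSF(\mathcal B)=0$.

For the free forest, list these edges in the order
$a_0b_0,\ a_0a_1,\ b_0b_1,\ a_1a_2,\ b_1b_2,\dots$. In the UST of $(V_N,E_N)$,
the conditional probability of one of them, $e$, given the earlier ones, is
$c(e)$ divided by the effective conductance between its endpoints after the
earlier ones are contracted. This is at least $c(e)/\En(g)$ for any $g$ that is
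constant along the earlier edges and changes by $1$ across $e$. For $a_0b_0$ we
take $g=\chi$. For $a_na_{n+1}$ we take the indicator of $\{a_j:j>n\}$, and for
$b_nb_{n+1}$ the indicator of all other vertices above height $n$. This gives
\[
 \FUSF(\mathcal B)\ge\frac13\prod_{n\ge0}\frac{K_n}{K_n+1}\cdot
 \frac{K_n}{K_n+C_n+1}>0\,,
\]
and so $\FUSF\not\ll\WUSF$.

For the other direction we compare spanning trees with two-component forests.
Glue $\{a_j:j>N\}$ to a vertex $a$, and glue the other vertices above height $N$
to a vertex $b$. (The edges between $a$ and $b$ have finite total conductance,
and may be merged into one.) The UST of this network is determinantal, with
subspace coming from the span of $\chi$ and the functions supported in $V_N$.
The union of these subspaces is dense in $H_{\rm f}$, so this UST converges to
the free forest. The two-component forests separating $a$ from $b$ are the
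spanning trees of $G_N^*$, so they converge to the wired forest.

Let $n<N$, and let $\omega\subset E_n$ be the trace of such a two-component
forest. By \eqref{kirchhoff}, the probability of $\omega$ for two-component
forests is its probability for trees times $r_N(\omega)/r_N$. Here $r_N$ is the
effective resistance between $a$ and $b$, and $r_N(\omega)$ is the same
resistance after contracting $\omega$ and deleting the rest of $E_n$. We have
$1/r_N\le\En(\chi)=3$. Let $Z_n$ be the number of vertices of $L_n$ that are
joined to $a_n$ in $\omega$. If $Z_n>0$, we can send a unit flow from $a$ down
the wire to $a_n$, evenly from these $Z_n$ vertices to $L_{n+1}$, and evenly up
the rail to $b$. By Thomson's principle,
\[
 r_N(\omega)\le\sum_{j\ge n}\frac1{K_j}+\frac1{q_nZ_n}+\sum_{j>n}\frac1{C_j}
 \le2+\frac1{q_nZ_n}\,.
\]
Letting $N\to\infty$, the probabilities of seeing $\omega$ on $E_n$ satisfy
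\begin{equation}\label{density}
 \WUSF(\omega)\le3\Big(2+\frac1{q_nZ_n}\Big)\FUSF(\omega)\,.
\end{equation}
For $\delta>0$, let $\mathcal C_\delta$ be the event that $q_nZ_n\ge\delta$ for
all $n\ge1/\delta$. Then \eqref{density} gives
$\WUSF(\mathcal S\cap\mathcal C_\delta)\le3(2+1/\delta)\FUSF(\mathcal S)$ for
every cylinder event $\mathcal S$, and hence for every event $\mathcal S$. So to
prove that $\WUSF\ll\FUSF$, it is enough to show that
\begin{equation}\label{thick}
 \liminf_{n\to\infty}q_nZ_n>0\quad\text{almost surely under $\WUSF$.}
\end{equation}

Fix $k\ge1$. Let $Y_k$ count the vertices of $L_k$ whose first arrow points to
$a_k$, and for $n\ge k$ let $Y_{n+1}$ count the vertices of $L_{n+1}$ whose
first arrow points to a vertex counted by $Y_n$. With probability tending to
$1$ as $k\to\infty$, the first arrows at $a_k,a_{k+1},\dots$ all point up the
wire. When they do, the first arrows from any counted vertex trace out a ray,
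which descends to $a_k$ and then climbs the wire, so $Z_n\ge Y_n$ for all
$n\ge k$.

The total conductance at a vertex of $L_n$ is $S_n/m_n$, where
$S_n=C_{n-1}+C_n+1+2^{-n}$. So $Y_k$ is binomial with parameters $m_k$ and
$2^{-k}/S_k$. Given $Y_k,\dots,Y_n$, the count $Y_{n+1}$ is binomial with
parameters $m_{n+1}$ and $q_nY_n/S_{n+1}$. Put
$\sigma_n=\prod_{j=k}^nC_j/S_j$. Since $\sum(C_{j-1}+2)/C_j<\infty$, we have
$\sigma_n\ge\sigma=\prod_{j\ge1}C_j/S_j>0$. Then
\[
 M_n=\frac{2^kq_nY_n}{\sigma_n}\qquad(n\ge k)
\]
is a martingale with mean $1$. The variance of a binomial is at most its mean,
so $\Var M_k\le2^kq_k/\sigma$ and $\E(M_{n+1}-M_n)^2\le2^kq_{n+1}/\sigma$.
Thus $M_n$ converges almost surely and in $L^2$ to a limit $M_\infty$, and by
Chebyshev's inequality
\[
 \Pr[M_\infty=0]\le\Var M_\infty\le\frac{2^k}{\sigma}\sum_{n\ge k}4^{-n}
 \le\frac{2^{1-k}}{\sigma}\,.
\]
Since $k$ is arbitrary, \eqref{thick} follows, and this proves (C).

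\section{Open problems}\label{open}

When the two laws are neither equal nor mutually singular, (A) provides one
tree with uncountably many ends. Must there be infinitely many such trees?

\medskip

By (B), a tree with countably many ends determines its own orientation, and by
\eqref{noatom}, a future of finite capacity is never determined by the
unoriented forest. It would be interesting to know what happens in the
remaining case. If the future of a vertex has infinite capacity and its tree has
uncountably many ends, is the future always determined by the unoriented forest?

\end{document}
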